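# Orr invariants and the tree Kontsevich integral for arbitrary links in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nosaka proved that, for a based link in $S^3$ whose Milnor invariants of length $\le k$ vanish, Orr's invariant of degree $k$ is equivalent to the tree part of the Kontsevich integral in degrees $<2k$. We remove the vanishing hypothesis and replace $S^3$ by any closed oriented 3-manifold. This classifies all links up to $k$-cobordism. In $S^3$ the classes are double cosets in a finitely generated nilpotent group, and $k$-cobordism is decidable. We also show that the length $k$ homotopy invariants of Stees and homology invariants of Cha–Orr control lower central quotients up to levels $2k$ and $2k-1$ respectively. These bounds are sharp.

## 1. Introduction

Manifolds are smooth and oriented. Links are ordered and oriented, with $q\ge1$ components. Throughout, $k\ge2$ and $I=[0,1]$. The lower central series of a group $G$ is $G_1=G$, $G_{n+1}=[G,G_n]$. We write $\nu L$ for a tubular neighbourhood of $L$ and $E_L$ for its exterior.

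### 1.1. Known results

Let $F$ be a free group, and let $K_k$ be the mapping cone of $K(F,1)\to K(F/F_k,1)$. Orr [O] defined an invariant $\theta_k\in\pi_3(K_k)$ of based links in $S^3$ whose Milnor invariants of length $\le k$ vanish. It is zero exactly when the link is $k$-cobordant to the unlink. Igusa and Orr [IO] proved that this happens exactly when the Milnor invariants of length $\le 2k$ vanish.

Building on Habegger–Masbaum [HM] and Massuyeau [M1], Nosaka [N, Theorem 1.1] showed that $\theta_k$ is equivalent to the tree part $Z^t_{<2k}$ of the Kontsevich integral of a string link presenting the link. The Igusa–Orr theorem has homological analogues for 3-manifolds [CGO] and homology cylinders [So]. All these equivalences assume that the lower order invariants vanish.

Less is known without that assumption. Lin [Li] showed that $k$-cobordism in $S^3$ preserves Milnor's numerical invariants of length $\le2k$. For closed manifolds, a sufficient condition for $k$-surgery equivalence is given in [M2]. Cha–Orr [CO] extended Orr's construction to all closed 3-manifolds. Stees [Ste], following Heck, extended it to all links in such manifolds and showed that his invariant $h_k$ characterizes $k$-cobordism. Their theorems determine lower central quotients one step at a time, from level $k$ to level $k+1$ ([CO, Theorem B], [Ste, Theorem D]). To my knowledge, $k$-cobordism of arbitrary links had no algebraic classification, even in $S^3$.

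### 1.2. Definitions

Let $L$ be a link in a closed connected 3-manifold $M$. Put $\pi=\pi_1E_L$ and $\Gamma=\ker(\pi\to\pi_1M)$. Primes refer to a second link $L'$.

**The Orr invariant** [Ste]. Choose a $K(\pi/\Gamma_k,1)$ containing $E_L$, and set
$$X_k(L)=K(\pi/\Gamma_k,1)\cup_{\partial E_L}\nu L\ \supset M .$$
A *$k$-basing* of $L'$ relative to $L$ is a map $f:E_{L'}\to K(\pi/\Gamma_k,1)$ with two properties:

- it restricts to a diffeomorphism $\partial E_{L'}\to\partial E_L$ preserving order, orientations and meridians;
- it induces an isomorphism $\pi'/\Gamma'_k\to\pi/\Gamma_k$ over $\pi_1M$.

Such a map extends over $\nu L'$ to a map $h_k(L',f):M\to X_k(L)$. We say that $h_k(L')$ *vanishes relative to $L$* if, for some $k$-basing $f$, this map is based homotopic to the inclusion. This condition depends only on the isotopy classes of $L$ and $L'$.

**$k$-cobordism.** Let $V=\bigsqcup V_i\subset M\times I$, where $V_i$ is a connected cobordism from $L_i$ to $L'_i$. Let $W$ be its exterior and $\Gamma^W=\ker(\pi_1W\to\pi_1M)$. We call $V$ a *$k$-cobordism* if, for each $i$, the fundamental groups of the normal circle bundle $\partial\nu V_i$ and of the torus $\partial\nu L_i$ have the same image in $\pi_1W/\Gamma^W_k$. This image is abelian, and the two end tori have the same image in $H_1(\partial\nu V_i)$. So the condition is symmetric in $L$ and $L'$.

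**Tangles.** Fix a Heegaard splitting $M=\mathcal H\cup\mathcal H^*$ and a boundary-parallel system $\alpha$ of $q$ oriented arcs in $\mathcal H^*$. A *tangle* is a system $T$ of $q$ disjoint arcs in $\mathcal H$ such that each $T_i\cup\alpha_i$ is an oriented circle. Its *closure* is $\widehat T=T\cup\alpha$. By general position, every link is isotopic to a closure. For the genus zero splitting of $S^3$, tangles are string links and this is the usual closure.

**The tree invariant.** For a zero-framed string link, $Z^t_{<n}$ denotes the tree part of the Kontsevich integral in degrees $<n$, as in [HM, N]. We extend it to tangles as follows.

Realize the free group $\Phi=\pi_1\mathcal H$ as a Schottky group. Then $\Phi$ acts on $D^3$, and the universal cover $\widetilde{\mathcal H}$ is the complement of the limit set. The lifts of the strands of $T$ are indexed by their initial points, which form a free $\Phi$-set $S$. For finite $J\subset S$, the corresponding lifts form a system of arcs $\widetilde T_J\subset D^3$. We view it as a string link, by an identification $D^3\cong D^2\times I$ fixed once for each configuration of endpoints.

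Define $Z^t_{<n}(T)$ to be the family $(Z^t_{<n}(\widetilde T_J))_J$, together with the homotopy classes rel endpoints of the strands of $T$. By Lemma 2.2, equality of these invariants is independent of the choices, and has its usual meaning for string links. Finally put
$$\mathcal Z_n(L)=\{Z^t_{<n}(T):\ \widehat T\text{ is isotopic to }L\}.$$

### 1.3. Results

**Theorem A.** *For any links $L,L'$ in any closed connected oriented 3-manifold $M$, the following are equivalent.*

- *(a) The Orr invariant $h_k(L')$ is defined and vanishes relative to $L$.*
- *(b) $L$ and $L'$ are $k$-cobordant.*
- *(c) $\mathcal Z_{2k}(L)=\mathcal Z_{2k}(L')$.*
- *(d) $L$ and $L'$ are isotopic to closures of tangles $T,T'$ with $Z^t_{<2k}(T)=Z^t_{<2k}(T')$.*

The equivalence of (a) with $k$-cobordism is due to Stees, although our proof does not assume it. The equivalence with (c) and (d) is new.

There is also a based version. Tangles with a common value of $Z^t_{<k}$ have based Orr invariants $\Theta_k(T)$ in a common homotopy set, defined in §5.

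**Theorem B.** *For such tangles, $\Theta_k(T)=\Theta_k(T')$ if and only if $Z^t_{<2k}(T)=Z^t_{<2k}(T')$.*

Nosaka's theorem is the case where $\mathcal H$ is a ball and $Z^t_{<k}=1$.

**Corollary C.** *If $h_k(L')$ vanishes relative to $L$, then $L'$ has a $2k$-basing relative to $L$.*

**Corollary D.** *The $k$-cobordism classes of $q$-component links in $S^3$ are in bijection with the double cosets $\mathcal S^+\backslash\mathcal G/\mathcal S^-$, where $\mathcal G$ is the finitely generated nilpotent group of §7. For each fixed $q$ and $k$, $k$-cobordism of such links is decidable.*

The last result is the homological counterpart of Corollary C.

**Theorem E.** *Let $E,E'$ be compact connected oriented 3-manifolds with $\partial E=\partial E'$, possibly empty. Let $\Gamma\lhd\pi=\pi_1E$ and $\Gamma'\lhd\pi'=\pi_1E'$ be any normal subgroups, and let $K=K(\pi/\Gamma_k,1)\supset E$. Suppose $f:E'\to K$ is the identity on the boundary and induces an isomorphism $\pi'/\Gamma'_k\to\pi/\Gamma_k$ taking $\Gamma'/\Gamma'_k$ onto $\Gamma/\Gamma_k$.*

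*If $f_*[E']=[E]$ in $H_3(K,\partial E)$, then $f$ lifts rel boundary to $K(\pi/\Gamma_{2k-1},1)$, and the lift induces an isomorphism $\pi'/\Gamma'_{2k-1}\cong\pi/\Gamma_{2k-1}$.*

For closed manifolds and $\Gamma=\pi$, the hypothesis says that the Cha–Orr invariants of length $k$ agree.

**Sharpness.** Consider Milnor's $n$-component Brunnian link, whose first nonzero invariants have length $n$. We apply [IO] and [HM].

- For $n=2k+1$, it is $k$-cobordant to the unlink, but has no $(2k+1)$-basing and has nontrivial $Z^t_{<2k+1}$.
- For $n=2k$, it has trivial $Z^t_{<2k-1}$, but is not $k$-cobordant to the unlink. Its zero surgery has zero class in $H_3(F/F_k)$, yet $\pi/\pi_{2k}$ is not free nilpotent.

So the ranges in A, B, C and E are optimal.

### 1.4. Quoted results

**(Q1)** (Stallings [Sta], Dwyer [D].) Suppose a homomorphism $A\to B$ is an isomorphism on $H_1$, and $H_2(A)$ and $H_2(B)$ have the same image in $H_2(B/B_n)$. Then it induces $A/A_{n+1}\cong B/B_{n+1}$.

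**(Q2)** (Habegger–Lin [HL2].) String links modulo equality of Milnor invariants of length $\le n$ form a group. The Artin representation identifies it with the group of automorphisms of $F/F_{n+1}$ that conjugate each generator and fix the product of the generators.

**(Q3)** (Habegger–Masbaum [HM].) $Z^t$ is multiplicative and group-like. If the Milnor invariants of length $\le n$ of a string link vanish, then $Z^t=1+\mu_n+(\text{degree}>n)$. Here $\mu_n$ lies in the rational space $\mathcal T_n$ of connected trees of degree $n$, and is equivalent to the Milnor invariants of length $n+1$. The values of $\mu_n$ span $\mathcal T_n$.

**(Q4)** (Orr [O], Igusa–Orr [IO].) For $F$ of finite rank, $\theta_n$ takes every value in $\pi_3(K_n)$. It is additive on string links and compatible with the maps $K_{n+1}\to K_n$. Moreover, $\theta_k=0$ if and only if the Milnor invariants of length $\le2k$ vanish. Consequently, *the map $\pi_3(K_{2k})\to\pi_3(K_k)$ is zero.*

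## 2. Milnor invariants of tangles

Let $Y$ be a compact connected 3-manifold. Let $T,T'\subset Y$ be systems of $q$ properly embedded arcs with $\partial T_i=\partial T_i'$. Consider a surface $V=\bigsqcup V_i\subset Y\times I$, with $V_i$ connected and
$$\partial V_i=T_i\times0\ \cup\ \partial T_i\times I\ \cup\ T'_i\times1.$$
Let $W$ be its exterior, $N^W=\ker(\pi_1W\to\pi_1Y)$ and $N=\ker(\pi_1E_T\to\pi_1Y)$. We call $V$ a *$k$-cobordism of arcs* if it has a normal framing for which every loop in $V$ pushes off into $N^W_k$. A concordance is a $k$-cobordism of arcs for every $k$.

**Lemma 2.1.** *For a $k$-cobordism of arcs, inclusion induces $\pi_1E_T/N_{k+1}\cong\pi_1W/N^W_{k+1}$, and likewise at the other end.*

*Proof.* Let tildes denote preimages in the universal cover of $Y\times I$. Each $V_i$ lifts homeomorphically. Since $H_*(\widetilde Y\times I,\widetilde Y\times 0)=0$, excision and the Thom isomorphism give
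$$H_j(\widetilde W,\widetilde E_T)\cong H_{j-1}(\widetilde V,\widetilde T).$$
This is zero for $j=1$. For $j=2$ it is generated by the closed tori $c\times S^1$, where $c$ is a loop in $\widetilde V$.

Hence $H_1(N)\cong H_1(N^W)$, and $H_2(N^W)$ is generated by these tori and the image of $H_2(N)$. The tori vanish in $H_2(N^W/N^W_k)$, because the push-off of $c$ is trivial in that quotient. Apply (Q1) and the five lemma. ∎

Now let $T$ be a tangle in $Y=\mathcal H$, and put $P=\pi_1E_T$. In $\partial\mathcal H\setminus\nu\partial T$, fix based loops giving a basis of $\Phi$, and based meridians $x_1,\dots,x_q$ of the initial points. They define a homomorphism
$$\mathbb F=\Phi*\langle x_1,\dots,x_q\rangle\longrightarrow P.$$
The kernel $F$ of $\mathbb F\to\Phi$ is the free group $F(S)$ on the elements $gx_ig^{-1}$, $g\in\Phi$. These are meridians of the lifted strands. Put $Q_n=\mathbb F/F_n$, for $n\ge2$.

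Since $\widetilde{\mathcal H}$ is contractible, $H_1(\widetilde E_T)$ is free on these meridians and $H_2(\widetilde E_T)=0$. By (Q1), $Q_n\cong P/N_n$. We call the resulting map $P\to Q_n$ *canonical*. It is characterized as follows.

> **(∗)** Any homomorphism $P\to Q_n$ that restricts to the projection on $\mathbb F$ is the canonical one.

Indeed, $N$ is normally generated by the $x_i$. So such a homomorphism sends $N$ into $F/F_n$, and therefore kills $N_n$.

A framing of $T$ identifies $\partial E_T$ with a fixed closed surface $\Sigma$, the union of $\partial\mathcal H\setminus\nu\partial T$ and $q$ annuli. We obtain
$$\rho_n(T):\pi_1\Sigma\to Q_n .$$
Write $T\equiv_nT'$ if $\rho_n(T)=\rho_n(T')$ for some framings. We record three observations.

- Both maps restrict to the same surjection on $\mathbb F$, so they are equal exactly when their kernels are. Thus $\equiv_n$ does not depend on the chosen loops.
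- The framing of $T$ may be prescribed. That of $T'$ is then unique, since $x_i$ has infinite order in $Q_2$. In particular, $\equiv_n$ is an equivalence relation.
- For string links, $\pi_1\Sigma$ is generated by meridians and longitudes. So $\equiv_n$ is equality of the Milnor invariants of length $\le n$.

**Lemma 2.2.** *$T\equiv_nT'$ if and only if $Z^t_{<n}(T)=Z^t_{<n}(T')$.*

*Proof.* First consider string links and the usual $Z^t$. By (Q3) and induction, $Z^t_{<n}(T)=1$ if and only if $T\equiv_n1$. By (Q2), $T$ has an inverse $\bar T$ modulo $\equiv_n$, and then $Z^t_{<n}(\bar T)=Z^t_{<n}(T)^{-1}$. So both conditions of the lemma are equivalent to $T'\bar T\equiv_n1$.

In general, either condition implies that corresponding strands are homotopic, so assume this. We must show that $T\equiv_nT'$ if and only if $\widetilde T_J\equiv_n\widetilde T'_J$ for all finite $J$.

Let $\widetilde\Sigma$ be the $\Phi$-cover of $\Sigma$, and let $\Sigma_J$ be the boundary of the exterior of $\widetilde T_J$ in $D^3$. Let $p_J:F/F_n\to F(J)/F(J)_n$ kill the generators outside $J$. For a based loop $c$ in $\widetilde\Sigma\cap\Sigma_J$, using lifted framings,
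$$\rho_n(\widetilde T_J)(c)=p_J\,\rho_n(T)(c).\tag{1}$$
Such loops generate $\pi_1\Sigma_J$, because $\Sigma_J\setminus\widetilde\Sigma$ lies in finitely many disjoint discs. This proves "only if".

Conversely, suppose $\widetilde T_J\equiv_n\widetilde T'_J$ for all $J$, and fix a framing of $T$. The matching framing of the lift $\widetilde T'_s$ is already determined by $J=\{s\}$. By uniqueness these framings are $\Phi$-invariant, so they come from a framing of $T'$.

Given a loop $c$ in $\widetilde\Sigma$, take $J$ so large that $c\subset\Sigma_J$ and that $\rho_n(T)(c)$ and $\rho_n(T')(c)$ are words in the generators from $J$. By (1) these two elements are equal. Since $\pi_1\Sigma$ is generated by $\pi_1\widetilde\Sigma$ and the image of $\mathbb F$, we get $\rho_n(T)=\rho_n(T')$. ∎

## 3. From level $k$ to level $2k$

Write $\mathfrak a(G)$ for the augmentation ideal of $\mathbb ZG$.

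**Lemma 3.1.** *Let $N\lhd G$, and let $A$ be a $G$-module with $\mathfrak a(N)^rA=0$. Then $H_1(G;A)\to H_1(G/N_{r+1};A)$ is an isomorphism.*

*Proof.* For $d\in N_{r+1}$ we have $d-1\in\mathfrak a(N)^{r+1}$, so $d$ acts trivially on $A$. Recall that
$$H_1(G;A)=\ker\bigl(\mathfrak a(G)\otimes_{\mathbb ZG}A\to A\bigr).$$
Passing to $G/N_{r+1}$ divides the tensor product by the elements $(d-1)\otimes a$ with $d\in N_{r+1}$. But $d-1$ is a sum of products $uv$ with $u\in\mathfrak a(N)$ and $v\in\mathfrak a(N)^r$, and $uv\otimes a=u\otimes va=0$. ∎

**Proposition 3.2.** *If tangles $T,T'$ are joined by a $k$-cobordism of arcs in $\mathcal H\times I$, then $T\equiv_{2k}T'$.*

*Proof.* Frame $T$ and $T'$ by the framing of the cobordism $V$. By Lemma 2.1,
$$P'/N'_{k+1}\cong\pi_1W/N^W_{k+1}\cong Q_{k+1}.$$
In particular we have a map $f:W\to K(Q_k,1)$ that is canonical on both ends.

The group $A=F_k/F_{2k}$ is abelian. It is a $Q_k$-module with $\mathfrak a(F)^kA=0$. By Lemma 3.1, both $H_1(E_{T'};A)$ and $H_1(W;A)$ map isomorphically to $H_1(Q_{k+1};A)$. So $H_1(E_{T'};A)\to H_1(W;A)$ is injective, and therefore
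$$\partial:H_2(W,E_{T'};A)\to H_1(E_{T'};A)\quad\text{is zero.}\tag{2}$$

Write $\partial W=\partial_-\cup_\Sigma E_{T'}$, where
$$\partial_-=E_T\ \cup\ (\partial\mathcal H\setminus\nu\partial T)\times I\ \cup\ V\times S^1 .$$
Choose retractions $V_i\to T_i$ that are constant on the two vertical sides and map $T'_i$ diffeomorphically onto $T_i$. They give a retraction $r:\partial_-\to E_T$, which restricts to the identification $\partial E_{T'}=\Sigma=\partial E_T$.

The group $\pi_1\partial_-$ is generated by $P$ and the push-offs of loops in $V$. Both $f$ and $fr$ kill these push-offs, so they agree on $\pi_1\partial_-$. Hence the composite $\pi_1\partial_-\xrightarrow{r}P\to Q_{2k}$ defines a lift of $f|_{\partial_-}$ through the fibration
$$K(A,1)\to K(Q_{2k},1)\to K(Q_k,1).$$
On $\Sigma$ this lift induces $\rho_{2k}(T)$.

Let $o\in H^2(W,\partial_-;A)$ be the obstruction to extending the lift over $W$. Its restriction $o'\in H^2(E_{T'},\Sigma;A)$ is the only obstruction to extending it over $E_{T'}$. Poincaré–Lefschetz duality identifies this restriction map, up to sign, with the map in (2). Thus $o'=0$.

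So $\rho_{2k}(T)$ extends to a homomorphism $P'\to Q_{2k}$. By (∗) this homomorphism is canonical, and $\rho_{2k}(T')=\rho_{2k}(T)$. ∎

**Proof of Theorem E.** Let $A=\Gamma_k/\Gamma_{2k-1}$, so that $\mathfrak a(\Gamma)^{k-1}A=0$. The fibration $K(\pi/\Gamma_{2k-1},1)\to K$ has fibre $K(A,1)$ and a canonical section over $E$. Let $e\in H^2(K,\partial E;A)$ be the obstruction to extending this section from $\partial E$ to $K$. It restricts to zero on $(E,\partial E)$, so
$$f_*(f^*e\cap[E'])=e\cap f_*[E']=e\cap[E]=0\in H_1(K;A).$$
By Lemma 3.1 with $r=k-1$, the map $f_*:H_1(E';A)\to H_1(K;A)$ is injective. By duality, $f^*e=0$. So $f$ lifts rel boundary.

The lift sends $\Gamma'$ into $\Gamma/\Gamma_{2k-1}$, so it induces $\psi:\pi'/\Gamma'_{2k-1}\to\pi/\Gamma_{2k-1}$. The hypotheses are symmetric in $E$ and $E'$. So there is also a map $\psi'$ in the other direction, lifting the inverse isomorphism at level $k$.

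Since $k\ge2$, the map $\psi\psi'$ induces the identity on $\pi/\Gamma$ and on $\Gamma/\Gamma_2$. It therefore induces the identity on every lower central factor of $\Gamma/\Gamma_{2k-1}$, and is bijective. The same holds for $\psi'\psi$. Hence $\psi$ is an isomorphism. ∎

## 4. Proof that (a) implies (b)

This is the standard transversality argument; compare [O, Ste].

Let $g:M\times I\to X_k(L)$ be a homotopy from the inclusion to $h_k(L',f)$. Make it transverse to $L$. Then $U_i=g^{-1}(L_i)$ is an oriented cobordism from $L_i$ to $L_i'$, possibly disconnected. Put $U=\bigsqcup U_i$. We may assume that $g$ is a bundle map $\nu U\to\nu L$ and maps the exterior of $U$ to $K(\pi/\Gamma_k,1)$. The induced homomorphism $\psi$, from the group of this exterior to $\pi/\Gamma_k$, extends the projection of $\pi$. In particular it is onto.

Join the component of $U_i$ containing $L_i$ to each other component of $U_i$ by an arc $\delta$ in the exterior, with all these arcs disjoint. Since $\psi$ is onto, we can choose each $\delta$ so that $g\delta$ is homotopic rel endpoints into $\partial\nu L_i$. Attach tubes along these arcs, respecting orientations. Call the result $V$, with exterior $W$.

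On the group of the exterior, each tube has the effect of identifying the meridians at the two ends of its arc. These have the same image under $\psi$, so $\psi$ descends to $\pi_1W$. The group $\pi_1\partial\nu V_i$ is generated by loops in the old circle bundles, joined along the arcs $\delta$. So $\psi$ maps it into the image of $\pi_1\partial\nu L_i$.

It remains to show that $\ker\psi=\Gamma^W_k$. Each $V_i$ is connected, so $\Gamma^W$ is normally generated by the meridians of $L$. Hence $\psi$ kills $\Gamma^W_k$. Since $\pi\to\pi_1M$ is onto, it also follows that $\Gamma\to H_1(\Gamma^W)$ is onto. Therefore $\Gamma$ maps onto the nilpotent group $\Gamma^W/\Gamma^W_k$, and $\pi/\Gamma_k\to\pi_1W/\Gamma^W_k$ is onto. It has the left inverse $\psi$, so both maps are isomorphisms. ∎

## 5. The based theorem

Let $T$ be a framed tangle. Take a $K(Q_n,1)$ containing $\Sigma$ so that the inclusion induces $\rho_n(T)$. Attach 2-handles $D^2\times I$ along the $q$ annuli of $\Sigma$, and call the result $O_n$. This space contains $\partial\mathcal H$ and depends only on $\rho_n(T)$.

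The canonical homomorphism $P\to Q_n$ gives a map $E_T\to K(Q_n,1)$ that is the identity on $\Sigma$. It is unique up to homotopy rel $\Sigma$. Extend it by sending $\nu T$ to the handles. This defines the *based Orr invariant*
$$\Theta_n(T)\in[\mathcal H,O_n]\ \text{ rel }\partial\mathcal H .$$
By Lemma 2.2, tangles with the same $Z^t_{<n}$, with matching framings, have the same target $O_n$.

Suppose $T$ is a string link with $T\equiv_n1$. Then $O_n\simeq K_n$, and gluing $\Theta_n(T)$ to $\Theta_n(1)$ gives Orr's map $S^3\to K_n$. So in this case $\Theta_n$ is Orr's invariant $\theta_n$.

**Proof of Theorem B.** Suppose $\Theta_k(T)=\Theta_k(T')$. Apply the argument of §4 to a homotopy rel $\partial\mathcal H$, with the arcs $0\times I$ of the handles in place of $L$. It gives connected cobordisms $V_i\subset\mathcal H\times I$ from $T_i$ to $T_i'$. For each $i$, the image of $\pi_1\partial\nu V_i$ in $\pi_1W/N^W_k\cong Q_k$ is the infinite cyclic group generated by the meridian. After changing the framing by a class in $H^1(V)$, all push-offs lie in $N_k^W$. Proposition 3.2 and Lemma 2.2 now give $Z^t_{<2k}(T)=Z^t_{<2k}(T')$.

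Conversely, suppose $T\equiv_{2k}T'$. Then $\Theta_{2k}(T)$ and $\Theta_{2k}(T')$ both map to $O_{2k}$. They project to $\Theta_k(T)$ and $\Theta_k(T')$ under the natural map $O_{2k}\to O_k$.

We have $\pi_1O_n=\Phi$. Up to homotopy, the universal cover of $O_n$ is $K(F/F_n,1)$ with a 2-cell attached along each generator of $F=F(S)$. This is Orr's space $K_n$ for the free group $F(S)$. We draw two consequences.

First, the map $\pi_3O_{2k}\to\pi_3O_k$ is zero. Indeed, it is the direct limit over finite $J\subset S$ of the maps in (Q4).

Second, as $\Phi$-modules,
$$\pi_2O_n\cong H_2(F/F_n)\cong F_n/F_{n+1}\subset(\mathbb ZS)^{\otimes n}.$$
The last module is free, because $\Phi$ acts freely on $S^n$. Since $\Phi$ is a free group, $H_1(\Phi;-)$ is left exact, and so vanishes on submodules of free modules. By duality,
$$H^2(\mathcal H,\partial\mathcal H;\pi_2O_{2k})\cong H_1(\Phi;\pi_2O_{2k})=0.$$

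The handlebody $\mathcal H$ is obtained from $\partial\mathcal H$ by attaching 2-cells and one 3-cell. So, after a homotopy rel $\partial\mathcal H$, the maps $\Theta_{2k}(T)$ and $\Theta_{2k}(T')$ agree on the 2-cells. On the 3-cell they differ by an element of $\pi_3O_{2k}$, which dies in $\pi_3O_k$. Hence $\Theta_k(T)=\Theta_k(T')$. ∎

**Remark (linearity).** Consider string links with $T\equiv_k1$ and the three functions
$$\theta_k(T)\in\pi_3(K_k),\qquad Z^t_{<2k}(T)-1\in\bigoplus_{j=k}^{2k-1}\mathcal T_j,\qquad(\lambda_i(T))_i\in(F_k/F_{2k})^q,$$
where the $\lambda_i$ are the longitudes. The first two are additive by (Q4) and (Q3). The third is additive because the Artin automorphism of $T$ is the identity on $F/F_{k+1}$, and hence on $F_k/F_{2k}$. All three have the same fibres, and $\theta_k$ is onto. So they induce group isomorphisms between $\pi_3(K_k)$, a full lattice in $\bigoplus\mathcal T_j$, and the group of realized tuples of longitudes. This gives, over $\mathbb Z$, the linearity conjectured after Theorem 2.3 of [N]. This special case needs little beyond (Q3) and (Q4).

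### From tangles to links

Let $B_i\subset\mathcal H^*$ be disjoint balls, obtained by thickening discs that show the arcs $\alpha_i$ to be boundary-parallel. Put $M_0=M\setminus\bigcup\operatorname{int}B_i$. Then $M_0=\mathcal H\cup\nu\Lambda$, where $\Lambda$ is a graph with one univalent vertex on each $\partial B_i$.

For $L=\widehat T$ we have $\pi_1M_0=\pi_1M$ and $\pi_1(M_0\setminus T)=\pi$. So $P\to\pi$ is onto, and its kernel is normally generated by the meridians of the edges of $\Lambda$. These are fixed loops in $\Sigma$. Both $N$ and $\Gamma$ are normally generated by the $x_i$, so
$$N_n\to\Gamma_n\quad\text{is onto for every }n.\tag{3}$$
Thus $\pi/\Gamma_n$ is the quotient of $Q_n$ by the normal closure of the $\rho_n(T)$-images of those fixed loops.

**Proof that (d) implies (a).** Let $L=\widehat T$ and $L'=\widehat{T'}$, and suppose $T\equiv_nT'$. The description above gives an isomorphism $\pi'/\Gamma'_n\cong\pi/\Gamma_n$ compatible with the maps from $\pi_1\Sigma$. It lies over $\pi_1M$.

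Extend the inclusion $\Sigma\subset E_L$ to a map $K(Q_n,1)\to K(\pi/\Gamma_n,1)$ inducing the quotient homomorphism. Send the handles to $\nu T$, and use the identity on $\mathcal H^*$. This defines
$$j:O_n\cup_{\partial\mathcal H}\mathcal H^*\to X_n(L).$$
The map $j\circ(\Theta_n(T)\cup\mathrm{id})$ is homotopic rel $\mathcal H^*$ to the inclusion of $M$. The map $j\circ(\Theta_n(T')\cup\mathrm{id})$ restricts on $E_{L'}$ to an $n$-basing $f$, and it equals $h_n(L',f)$.

Now assume (d). Taking $n=k$ and applying Theorem B gives (a). Taking $n=2k$ gives a $2k$-basing. ∎

In particular, Corollary C follows from Theorem A.

## 6. Proof that (b) implies (c)

A $k$-cobordism of links need not miss $\Lambda\times I$. Even if it does, its loops need not lie deep in the lower central series once $\Lambda\times I$ is removed. We correct both defects with the following move.

**Finger moves.** Let $E$ be a connected 3-manifold, and let $E^\circ\subset E$ be the exterior of a properly embedded graph. The map $\pi_1E^\circ\to\pi_1E$ is onto, and its kernel is generated by conjugates of meridians of edges. Push a small piece of a curve along an arc and across an edge. This multiplies the class of the curve by such a conjugate or its inverse, and every conjugate can be obtained. Hence *a link in $E$ can be isotoped into $E^\circ$ so that its components represent any prescribed lifts of their classes.* The same moves can be applied to thin bands.

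### 6.1. Deep surgery

For $m\geq 2$, write $T\approx_mT'$ if the following exist:

- a framed link $\Omega\subset E_T$ whose components lie in $N_m$;
- a diffeomorphism $(\mathcal H_\Omega,T)\cong(\mathcal H,T')$ that is the identity on $\partial\mathcal H$, where $\mathcal H_\Omega$ is the result of surgery on $\Omega$.

**Lemma 6.1.** *If $T\approx_mT'$, then $T\equiv_mT'$ and $T'\approx_mT$.*

*Proof.* The composite $\pi_1(E_T\setminus\Omega)\to P\to Q_m$ kills the meridians and longitudes of $\Omega$. So it descends to a homomorphism $P'\to Q_m$ that restricts to $\rho_m(T)$ on $\pi_1\Sigma$. By (∗) it is canonical, whence $T\equiv_mT'$. It kills the components of the dual surgery link, so these lie in $N'_m$. ∎

A *ribbon concordance* from $T$ to $T'$ is a concordance with only births and saddles.

**Lemma 6.2.** *If there is a ribbon concordance in $\mathcal H\times I$ from $T$ to $T'$, then $T\approx_mT'$ for every $m$.*

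*Proof.* The exterior $W$ is obtained from $E_T\times I$ by attaching 1-handles and 2-handles [GS, §6.2]. By Lemma 2.1, the canonical map $P\to Q_m$ extends to $\psi:\pi_1W\to Q_m$.

Let $y_j$ be the generator given by the $j$-th 1-handle. Sliding a foot of this handle around a loop in $E_T$ multiplies $y_j$ by the class of that loop. Since $\psi|_P$ is onto, we may assume that $\psi(y_j)=1$ for all $j$.

The level above the 1-handles is the zero surgery on an unlink $\Omega^0\subset E_T$ with meridians $y_j$. The attaching circles of the 2-handles can be isotoped to form a framed link $\Omega^1\subset E_T\setminus\Omega^0$. Surgery on $\Omega^0\cup\Omega^1$ turns $E_T$ into $E_{T'}$, rel boundary.

On $\pi_1(E_T\setminus\Omega^0)$ the map $\psi$ kills the $y_j$, so it factors through the canonical map $P\to Q_m$. It also kills the components of $\Omega^1$, which therefore lie in $N_m$. The components of $\Omega^0$ are null-homotopic in $E_T$. ∎

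Isotopies of arcs in $M_0$ always fix the endpoints. They preserve the isotopy class of the closure.

**Lemma 6.3.** *Suppose $T\approx_mT'$, and the tangle $U$ is isotopic to $T$ in $M_0$. Then $U\approx_mU'$ for some tangle $U'$ isotopic to $T'$ in $M_0$.*

*Proof.* A generic isotopy in $M_0$ consists of isotopies in $\mathcal H$ and finitely many crossings of edges of $\Lambda$. It suffices to treat one crossing. Then there is a disc $\Delta\subset M_0$ that meets $T$ in an arc of $\partial\Delta$, and meets $\nu\Lambda$ in one meridian disc lying in $\operatorname{int}\Delta$. The tangle $U$ is obtained by pushing $T$ across $\Delta$.

Let $E^\circ$ be the complement in $\mathcal H$ of a regular neighbourhood of $\partial\mathcal H\cup T\cup(\Delta\cap\mathcal H)$. This complex collapses to $\partial\mathcal H\cup T\cup\beta$, where $\beta$ is an arc across the annulus $\Delta\cap\mathcal H$. So, up to isotopy and a boundary collar, $E^\circ$ is the exterior of $\beta$ in $E_T$. Note that $E^\circ$ also lies in $E_U$.

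Let $N^\circ=\ker(\pi_1E^\circ\to\Phi)$. It maps onto $N$, so $N^\circ_m$ maps onto $N_m$. By finger moves, isotope $\Omega$ in $E_T$ so that it lies in $E^\circ$ and its components lie in $N^\circ_m$. Then they also lie in the $m$-th lower central term of $\ker(\pi_1E_U\to\Phi)$.

Extend the diffeomorphism $(\mathcal H_\Omega,T)\to(\mathcal H,T')$ by the identity to $d:(M_0)_\Omega\to M_0$. Put $U'=d(U)$. Then $U\approx_mU'$. Since $\Delta$ misses $\Omega$, the disc $d(\Delta)$ gives an isotopy from $T'$ to $U'$ in $M_0$. ∎

### 6.2. The proof

Let $V$ be a $k$-cobordism from $L=\widehat T$ to $L'$. We find a tangle $T'\equiv_{2k}T$ whose closure is isotopic to $L'$. By Lemma 2.2 this gives $\mathcal Z_{2k}(L)\subset\mathcal Z_{2k}(L')$, and (c) follows by symmetry.

**Step 1: cut the cobordism open.** Trivialize $\partial\nu V_i=V_i\times S^1$. Then $H_1(\partial\nu L_i)=\mathbb Z\mu\oplus\mathbb Z\lambda$, where $\mu$ is the meridian and $\lambda=L_i\times\mathrm{pt}$. This group is a direct summand of $H_1(V_i\times S^1)$ with free complement. By the definition of $k$-cobordism, the map from $H_1(V_i\times S^1)$ to $\pi_1W/\Gamma^W_k$ factors through a retraction onto this summand.

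On $H_1(V_i\times\mathrm{pt})$, the two coordinates of the retraction are classes $r_\mu,r_\lambda\in H^1(V_i)$, with $r_\mu(L_i)=0$ and $r_\lambda(L_i)=1$. Change the framing so that $r_\mu=0$.

The class $r_\lambda$ is dual to an embedded arc $\gamma_i\subset V_i$ from $L_i$ to $L'_i$. To see this, start with any such arc and drag the boundary circle $L_i'$ around loops in the surface. This changes the class of the arc by an arbitrary element of $H_1(V_i)/H_1(\partial V_i)$. With this choice, every loop in $V_i\setminus\gamma_i$ pushes off into $\Gamma^W_k$.

We may assume that $\gamma_i$ starts on $\alpha_i$. Homotopic systems of arcs in a 4-manifold are isotopic, and the upper endpoints are free to move. So an ambient isotopy fixing $M\times0$ makes each $\gamma_i$ vertical. After untwisting from the top, $V$ is a product near $\gamma_i$. Now expand small balls around the starting points to the balls $B_i$, by an isotopy of $M$ preserving $L$, applied at every level. Then $V\cap(B_i\times I)=\alpha_i\times I$.

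Removing the sets $B_i\times I$ does not change the fundamental group of the exterior. Hence $V^0=V\cap(M_0\times I)$ is a $k$-cobordism of arcs in $M_0\times I$. It goes from $T$ to a system $\ell'$ such that $\ell'\cup\alpha$ is isotopic to $L'$.

**Step 2: normal form.** Isotope $V^0$ so that births precede saddles, saddles precede deaths, and the saddles are given by disjoint bands (see [KSS]). The bands can then be attached in any order.

For each component, first attach bands forming a spanning tree that joins the births to $T_i$. Among the remaining bands, choose a dual spanning tree that joins the deaths to $\ell'_i$, and attach these last. This splits $V^0$ into three parts:

1. a ribbon concordance from $T$ to a system of arcs $\ell^1$;
2. a cobordism from $\ell^1$ to a system of arcs $\ell^2$, given by bands $b_1,\dots,b_s$;
3. the reverse of a ribbon concordance from $\ell'$ to $\ell^2$.

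A ribbon concordance starting at a tangle is described by discs and bands in $M_0$. By shrinking the discs and thinning the bands, we can move them off $\Lambda$, and hence into $\mathcal H$, while fixing the tangle. So we may assume that $\ell^1$ is a tangle $T^1$, concordant to $T$ in $\mathcal H\times I$. By Proposition 3.2,
$$T\equiv_{2k}T^1.$$

**Step 3: the middle part.** Let $c_j$ be the loop formed by the core of $b_j$ and the subarc of $T^1$ between its ends. These loops, suitably based, freely generate the fundamental groups of the components of the middle part. The framed push-off of $c_j$ can be pushed down to a loop $c_j^+$ in $M_0\setminus T^1$. This loop runs once along the core of $b_j$ and returns along $\partial\nu T^1$.

The loop $c_j^+$ lies in $\Gamma^W_k$. Apply Lemma 2.1, with $Y=M_0$, both to $V^0$ and to its first part. It shows that the exterior of $T^1$ in $M_0$ and the exterior of $V^0$ have the same quotient at level $k$. So $c_j^+$ lies in the subgroup $\Gamma_k$ for the link $\widehat{T^1}$. By (3), its class has a lift in the subgroup $N_k$ for the tangle $T^1$.

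Move the bands into $\mathcal H$. Then apply finger moves across $\Lambda$ to their middle portions, until each $c^+_j$ represents such a lift. These moves are isotopies of the bands in $M_0$ that fix $T^1$. So the tangle $T^2$ obtained from $T^1$ using the new bands is isotopic to $\ell^2$ in $M_0$.

The new bands define a cobordism from $T^1$ to $T^2$ in $\mathcal H\times I$. The $c_j$ form a basis of its first homology, so it has a framing whose push-offs are the new loops $c_j^+$. It is therefore a $k$-cobordism of arcs. By Proposition 3.2,
$$T^1\equiv_{2k}T^2.$$

**Step 4: the last part.** Isotope $\ell'$ in $M_0$ to a tangle $U$. As in Step 2, there is a ribbon concordance in $\mathcal H\times I$ from $U$ to a tangle $U^2$ that is isotopic to $\ell^2$ in $M_0$. By Lemmas 6.2 and 6.1, $U^2\approx_{2k}U$.

The tangles $T^2$ and $U^2$ are isotopic in $M_0$. So Lemma 6.3 gives a tangle $T'$, isotopic to $U$ in $M_0$, with $T^2\approx_{2k}T'$. The closure of $T'$ is isotopic to $L'$, and by Lemma 6.1
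$$T\equiv_{2k}T^1\equiv_{2k}T^2\equiv_{2k}T'.$$

This proves (b)⇒(c). The implication (c)⇒(d) is trivial. Together with §4 and §5, this proves Theorem A and Corollary C. ∎

## 7. Links in the 3-sphere

The double coset argument in this section is modelled on Habegger and Lin's treatment of link homotopy and concordance [HL1, HL2].

Let $\mathcal G$ be the group of $2q$-strand string links modulo $\equiv_{2k}$. By (Q2), it is a group of automorphisms of a finitely generated free nilpotent group, acting trivially on the abelianization. So it is finitely generated and nilpotent.

Let $C^-$ be the system of $q$ cups joining the points $2i-1$ and $2i$, and let $C^+$ be the corresponding system of caps. The *plat closure* of a string link $\sigma$ is $\operatorname{pl}(\sigma)=C^+\sigma C^-$, with the odd strands oriented upwards.

Consider the tangles in a ball whose strands have the same endpoints as those of $C^-$. Each has the form $\sigma C^-$, as one sees by pulling a small piece of each strand to the bottom. By van Kampen's theorem, stacking respects $\equiv_{2k}$, so $\mathcal G$ acts on the $\equiv_{2k}$-classes of these tangles. The same holds for caps. Define the stabilizers
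$$\mathcal S^-=\{\sigma\in\mathcal G:\sigma C^-\equiv_{2k}C^-\},\qquad\mathcal S^+=\{\sigma\in\mathcal G:C^+\sigma\equiv_{2k}C^+\}.$$

**Lemma 7.1.** *The double coset $\mathcal S^+\sigma\mathcal S^-$ depends only on the isotopy class of $\operatorname{pl}(\sigma)$.*

*Proof.* A plat presentation of $L$ gives disjoint parametrized balls $B^-,B^+$ that meet $L$ in the standard oriented cups and caps. Conversely, any such pair comes from a plat presentation: identify the region between the balls with $S^2\times I$, and move $L$ off a vertical line.

The tangle $\sigma C^-$ is the part of $L$ outside $B^+$. So the coset $\sigma\mathcal S^-$ depends only on $B^+$. Likewise $\mathcal S^+\sigma$ depends only on $B^-$. Hence changing one ball does not change the double coset.

Let $(B^-,B^+)$ and $(B'^-,B'^+)$ be two such pairs for $L$. Each ball is a regular neighbourhood of a tree that meets each component of $L$ once. So, after moving the pairs by isotopies preserving $L$, we may assume that $B^+$ and $B'^-$ are disjoint. Now pass through the pair $(B'^-,B^+)$. ∎

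**Proof of Corollary D.** By Theorem A(c), $k$-cobordism is an equivalence relation. Apply (d)⇒(b), first with $\alpha=C^+$ and then with $\alpha=C^-$. This shows that plat closure induces a map from $\mathcal S^+\backslash\mathcal G/\mathcal S^-$ to the set of $k$-cobordism classes. The map is onto, since every link is a plat closure.

Suppose $\operatorname{pl}(\sigma)$ and $\operatorname{pl}(\sigma')$ are $k$-cobordant. By (b)⇒(c), there is a tangle $\sigma''C^-\equiv_{2k}\sigma C^-$ with $\operatorname{pl}(\sigma'')$ isotopic to $\operatorname{pl}(\sigma')$. Then $\sigma''\in\sigma\mathcal S^-$, and $\sigma'\in\mathcal S^+\sigma''\mathcal S^-$ by Lemma 7.1. So the map is injective.

Now fix $q$ and $k$, a finite presentation of $\mathcal G$, and finite generating sets of $\mathcal S^\pm$. From a link diagram one obtains a plat presentation, and Milnor's algorithm computes its class in $\mathcal G$. Double cosets in a finitely generated nilpotent group are closed in the profinite topology [LW]. To decide whether $\sigma'\in\mathcal S^+\sigma\mathcal S^-$, enumerate in parallel the elements of this double coset and the finite quotients of $\mathcal G$. Either $\sigma'$ appears in the first list, or some finite quotient separates it from the double coset. ∎
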